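\documentclass{jpconf}

\usepackage{amssymb}
\usepackage{amsmath}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Loewner equation for two competing fingers: The long-time limit for every growth exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The competition between two Laplacian fingers is studied by means of the Loewner equation, with growth factors determined by the field at the tips. We prove that, for every growth exponent $\eta$ and every initial pair of fingers with analytic tips, the rescaled pattern converges to an explicit Schwarz-Christoffel map. The result holds in the half-plane, in the slit plane and in all intermediate wedges. The limit is symmetric up to a first threshold in $\eta$. Above it the symmetric outcome is destroyed by an arbitrarily small bias, and above a second threshold the losing finger stops at a finite length. At the second threshold its length grows as the power $2^{-\eta/2}$ of that of the winner. The proof rests on an exact memory equation, whose kernel is positive by Bieberbach's inequality.
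\end{abstract}

\section{Introduction}

The Loewner equation \cite{loewner,duren} encodes a growing set in the conformal map of its complement onto a fixed domain. Its stochastic version describes critical interfaces \cite{schramm}. Its deterministic version describes thin fingers whose tips follow the gradient lines of a Laplacian field, with speed proportional to a power $\eta$ of the gradient \cite{selander,makarov,hastings,gubiec}. Dur\'an and Vasconcelos \cite{duran} derived the equation for several fingers from a single Schwarz-Christoffel (SC) transformation and extended the method to interfaces; see also \cite{duran2}. In their examples the growth factors are prescribed. The physical growth factors, however, depend on the whole past of the pattern, and, as noted in \cite{duran}, the outcome of a competition may then depend on $\eta$.

For constant growth factors, which include the case $\eta=-2$, Selander \cite{selander} proved convergence to a pattern of straight fingers. For two fingers issuing from the end of a half-line, Carleson and Makarov \cite{makarov} proved that both survive if $\eta<2$, whereas for $\eta>2$ there are configurations in which only one does. (Our account of these two works follows \cite{gubiec,higgs}.) The symmetric fork in that geometry has opening $2\pi/5$ \cite{makarov,hastings}, an angle also found in stream networks \cite{devauchelle}. Adapting the calculations of \cite{makarov} to the half-plane, Gubiec and Szymczak \cite{gubiec} reported three regimes: symmetric growth for $\eta<\eta_c\approx0.43$, partial screening for $\eta_c<\eta<2/3$, and a vanishing velocity ratio for $\eta>2/3$. They gave no proof of convergence. To our knowledge none has been available for general initial data and $\eta\neq-2$, and persistent oscillations of the lead had not been excluded.

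In this paper we prove convergence for all real $\eta$, in a family of wedges that contains both geometries. The straight solutions, and the thresholds in these two geometries, belong to the earlier work. What we add is that every solution tends to one of them, that the asymmetric solution is unique up to reflection, and a precise account of the losing finger. The method is to write the rate of change of the imbalance between the tips as an integral over its own past, with a kernel that is positive whatever the shape of the fingers.

\section{Loewner Equation for Two Fingers in a Wedge}
\label{sec:2}

\subsection{The Rescaled Equation}

Let the fingers grow in the wedge $0<\arg z<\pi\omega$, with $1\le\omega\le2$. Thus $\omega=1$ is the half-plane of \cite{duran,gubiec} and $\omega=2$ is the slit plane of \cite{makarov}. Let $g_t$ map the physical domain onto the upper half-plane $\mathbb H$, and let $f_t$ be its inverse. The tips are $\gamma_\pm=f_t(a_\pm)$, with $a_-<a_+$. The SC construction of \cite{duran} takes place in the mathematical plane, so in every wedge
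\begin{equation}
\dot g_t=\frac{d_+}{g_t-a_+}+\frac{d_-}{g_t-a_-},\qquad \dot a_\pm=\frac{d_\mp}{a_\pm-a_\mp}.
\label{loewner}
\end{equation}
The physical growth factors are \cite{gubiec}
\begin{equation}
d_\pm=|f_t''(a_\pm)|^{-\sigma},\qquad \sigma=1+\eta/2,
\label{factors}
\end{equation}
where $f_t''(a_\pm)$ is the vertical limit of $f_t'(w)/(w-a_\pm)$. A solution is required to have $d_\pm$ continuous and positive.

For $f_0$ we take any conformal map of $\mathbb H$ onto the wedge minus a bounded set, with $f_0(w)^{1/\omega}=w+c_0+O(1/w)$ at infinity and $c_0$ real. We assume that $f_0$ is analytic at $a_\pm(0)=\pm1$, with $f_0'=0$ and $f_0''\ne0$ there. Up to the unit of length, this covers any two arcs that are analytic at their tips, whether they are separate or form a fork.

Now put
\begin{equation*}
\delta=\frac{a_+-a_-}{2},\qquad \bar a=\frac{a_++a_-}{2},\qquad s=\ln\delta,\qquad m=\frac{d_+-d_-}{d_++d_-}.
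\end{equation*}
From (\ref{loewner}) one finds $\dot s=(d_++d_-)/4\delta^2$ and $d\bar a/d\delta=-m$. We use $s$ as the clock; for large $\eta$, the limit $s\to\infty$ may be reached at a finite $t$. The variable $u=(g_t-\bar a)/\delta$ obeys
\begin{equation}
\frac{du}{ds}=V=\frac{2(1+m)}{u-1}+\frac{2(1-m)}{u+1}+m-u=Y(u)\,[\zeta(u)+m],
\label{V}
\end{equation}
where
\begin{equation*}
Y=\frac{u^2+3}{u^2-1},\qquad \zeta=\frac{u(5-u^2)}{u^2+3},\qquad h:=-Y\zeta'=\frac{u^2+15}{u^2+3}.
\end{equation*}
The rescaled map $F_s(u)=\delta^{-\omega}f_t(\bar a+\delta u)$ satisfies $DF=-\omega F$, with $D=\partial_s+V\partial_u$. Since $VY'-YV'=hY$, the function $A_s=YF_s'$ satisfies
\begin{equation}
D\ln A=h-\omega .
\label{DA}
\end{equation}
This equation has no singularity at the tips, where $A_s(\pm1)=\pm2F_s''(\pm1)$. The growth law (\ref{factors}) becomes
\begin{equation}
m=\tanh\frac{\sigma\Psi}{2},\qquad \Psi(s)=\ln\left|\frac{A_s(-1)}{A_s(1)}\right|.
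\label{law}
\end{equation}

\subsection{The Case of Straight Fingers}

Suppose first that $m$ is a constant $k\in(-1,1)$. The equation $\zeta(u)=-k$ has three real roots $b_1<-1<b_2<1<b_3$. The residue of $-1/V$ at $b_i$ is $1/h(b_i)$, and the residues add up to one. The stationary solution of $DF=-\omega F$ is therefore the SC map
\begin{equation}
S_k(u)=\prod_{i=1}^3(u-b_i)^{\omega/h(b_i)}.
\label{star}
\end{equation}
It describes two segments that leave the apex and divide the wedge into the angles $\pi\omega/h(b_i)$. For $k=0$ these are in the proportion $2:1:2$. The limits $S_{\pm1}=[(u\mp1)^2-4]^{\omega/2}$ describe a single finger along the bisector.

Write the ratio of the two lengths as $|S_k(1)/S_k(-1)|=e^{\omega\Lambda(k)}$. Since $|S_k''(\pm1)|=\omega|S_k(\pm1)|/[2(1\pm k)]$, the value of $\Psi$ for this map is
\begin{equation*}
\Psi_k=L(k)-\omega\Lambda(k),\qquad L(k)=\ln\frac{1+k}{1-k},\qquad
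\Lambda(k)=\Re\int_{-1}^{1}\frac{\zeta'\,du}{h\,(\zeta+k)},
\end{equation*}
with the path of integration in $\mathbb H$. The law (\ref{law}) holds if and only if $\sigma\Psi_k=L(k)$.

To solve this equation we choose a path on which $\zeta$ is real. For $p>1$ the equation $\zeta(u)=-p$ has one real root $b(p)$, which increases from $3$ to $\infty$, and two conjugate roots. The root in $\mathbb H$ runs from $-1$ to $i\sqrt3$, and we complete the path by its mirror image. The three values of $1/h$ still add up to one, so $\Re(1/h)=6/(b^2+15)$ on both halves. Hence
\begin{equation}
\Lambda(k)=\int_1^\infty\frac{6}{b(p)^2+15}\,\frac{2k\,dp}{p^2-k^2},\qquad L(k)=\int_1^\infty\frac{2k\,dp}{p^2-k^2}.
\label{Lambda}
\end{equation}
Thus $\lambda(k)=\Lambda/L$ is a weighted mean of a strictly decreasing function of $p$. For $0\le k<k'<1$ the ratio of the weights, $(p^2-k^2)/(p^2-k'^2)$, also decreases strictly in $p$, and Chebyshev's integral inequality gives $\lambda(k)<\lambda(k')$. As $k\to1$ the weight concentrates at $p=1$, so $\lambda\to1/4$. At $k=0$ one finds
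\begin{equation*}
\lambda_0=\int_3^\infty\frac{6(b^2-1)\,db}{b^2(b^2-5)^2}=\frac7{25}-\frac{12\sqrt5}{125}\ln\frac{1+\sqrt5}{2}\approx0.1767 .
\end{equation*}
A nonzero solution must satisfy $\omega\lambda(|k|)=\eta/(2+\eta)$. This singles out the exponents
\begin{equation}
\eta_c=\frac{2\omega\lambda_0}{1-\omega\lambda_0},\qquad \eta_s=\frac{2\omega}{4-\omega}.
\label{thresholds}
\end{equation}
For $\eta_c<\eta<\eta_s$ there is exactly one solution $k_*\in(0,1)$, and for other $\eta$ there is none. We set $k_*=1$ when $\eta\ge\eta_s$. Then, for every $\eta>\eta_c$,
\begin{equation}
\sigma\Psi_k>L(k)\qquad\text{for }0<k<k_*.
\label{push}
\end{equation}

Our main result can now be stated. \emph{For $1\le\omega\le2$, every real $\eta$ and every initial map as above, equations (\ref{loewner}) and (\ref{factors}) have a unique solution for all $s\ge0$. The limit $k=\lim_{s\to\infty}m(s)$ exists, $F_s\to S_k$ locally uniformly in $\mathbb H$, and $e^{-\omega s}\gamma_\pm\to S_k(\pm1)$. Moreover:}
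\begin{itemize}
\item[(i)] \emph{If $\eta\le\eta_c$, then $k=0$. If $\eta>\eta_c$, then $k\in\{0,k_*,-k_*\}$.}
\item[(ii)] \emph{Suppose $k=\pm1$. If $\eta>\eta_s$, the losing finger has finite total length. If $\eta=\eta_s$, its length diverges, and $\ln\ell_{\rm loser}/\ln\ell_{\rm winner}\to2^{-\eta/2}$.}
\item[(iii)] \emph{Suppose $\eta>\eta_c$ and $k=0$. Then there is a time $s_1$ with the following property. If $d_+$ is multiplied by $e^{\theta(s)}$, where $\theta\ge0$ is continuous, not identically zero, and compactly supported in $(s_1,\infty)$, then the new solution has limit $k_*$.}
\end{itemize}
The proof occupies the next two sections.

\section{Loewner Equation with Arbitrary Growth Factors}
\label{sec:3}

We begin by allowing $m(s)$ to be any continuous function with values in $(-1,1)$, which we call a control. The reflection $u\to-\bar u$, $m\to-m$ exchanges the fingers, so estimates need only be derived for one of them. The notation $X\asymp X'$ means that $X/X'$ lies between two positive constants.

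\subsection{The Backward Flow}

Fix $s$, and let $u(r)=x+iy$, for $0\le r\le s$, follow the flow (\ref{V}) backwards:
\begin{equation}
\frac{du}{dr}=\frac{1+m}{2}\Big(u-1-\frac4{u-1}\Big)+\frac{1-m}{2}\Big(u+1-\frac4{u+1}\Big),\qquad m=m(s-r).
\label{back}
\end{equation}
Then $F_s(u(0))=e^{-\omega r}F_{s-r}(u(r))$. With $r=s$, this defines the univalent map $F_s$ for any control. Put $\chi=(u+1)^2-4$, let
\begin{equation*}
\Omega_+=\{x\ge1,\ y\ge0,\ \Re\chi\le0\},
\end{equation*}
and let $\Omega_-$ be its mirror image. In $\Omega_+$ we have $y^2\ge(x-1)(x+3)$, and therefore $|u-1|^2\le2y^2$ and $4+y^2\le|u+1|^2\le4+2y^2$.

The set $\Omega_+\setminus\{1\}$ is invariant under (\ref{back}). Indeed, $y$ increases along the flow. On the line $x=1$ the first field in (\ref{back}) is vertical and the second has positive real part. On the hyperbola $\Re\chi=0$ the second field gives $d\chi/dr=2\chi$, and the first gives $d\chi/dr=2(u^2-1)-8(u+1)/(u-1)$, whose real part is negative. Both fields are thus tangent or point inwards, and invariance follows by Nagumo's criterion. In $\Omega_+$ one has
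\begin{equation}
\frac{dy^2}{dr}=y^2\Big[2+\frac{4(1+m)}{|u-1|^2}+\frac{4(1-m)}{|u+1|^2}\Big]\ge2y^2+2(1+m).
\label{y}
\end{equation}

To reach the tip we use $q=(u-1)^2$, which lies in the closed second quadrant and obeys
\begin{equation}
\frac{dq}{dr}=(1+m)(q-4)+(1-m)\,q\,\frac{4+\sqrt q}{2+\sqrt q}.
\label{q}
\end{equation}
The right side is Lipschitz in $q$ on that quadrant. Hence the flow extends continuously to the initial point $u(0)=1$. We denote the trajectories starting at $\pm1$ by $u_\pm(r)$ and their imaginary parts by $y_\pm(r)$. Integrating (\ref{DA}) shows that $A_s$ is continuous and nonzero on $\Omega_\pm$, tips included, and that
\begin{equation}
\ln|A_s(\pm1)|=\ln|A_{s-R}(u_\pm(R))|+\int_0^R[\Re h(u_\pm(r))-\omega]\,dr,\qquad 0\le R\le s.
\label{tip}
\end{equation}

Existence and uniqueness follow from (\ref{tip}) with $R=s$. For $s$ in a bounded interval, the trajectories stay in a bounded part of $\Omega_\pm$, on which $h$ and $\ln|A_0|$ are Lipschitz. So $\Psi$ is continuous and bounded independently of the control, and the map $m\mapsto\tanh(\sigma\Psi/2)$ takes its values among controls with $|m|\le k_0$, for some $k_0<1$. For two such controls $m$ and $\hat m$, (\ref{y}) gives $y_+\ge c\sqrt r$. Gronwall's inequality gives $|q-\hat q|(r)\le C\int_0^r|m-\hat m|(s-r')\,dr'$. Since $|u_+-\hat u_+|\le|q-\hat q|/y_+$, we get
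\begin{equation*}
|\Psi(s)-\hat\Psi(s)|\le C\int_0^s r^{-1/2}\,|m-\hat m|(s-r)\,dr .
\end{equation*}
The map is therefore a contraction in the norm $\sup_s e^{-C's}|m(s)|$ for large $C'$. Thus (\ref{law}) has exactly one solution for all $s\ge0$. The same argument applies with the bias in (iii).

\subsection{The Size of the Fingers}

As a normalized map of $\mathbb H$ into itself, $F_s^{1/\omega}$ has the form $u+c_s-\int d\mu_s(x')/(u-x')$, with $\mu_s$ a positive measure. Here $c_s=(c_0+\bar a)/\delta$ is bounded, and by (\ref{loewner}) the mass of $\mu_s$ is $2+[\mu_0(\mathbb R)-2]e^{-2s}$. Consequently $F_s^{1/\omega}=u+O(1)$ for $y\ge1$. Uniformly in $s$ and in the control, we also have
\begin{equation}
F_s'=\omega u^{\omega-1}[1+O(1/y)],\qquad \frac{F_s''}{F_s'}=\frac{\omega-1}{u}+O(y^{-2})
\label{far}
\end{equation}
as $y\to\infty$ in $\Omega_\pm$.

Let $\tau$ be the value of $r$ at which $y_+=1$, with $\tau=s$ if there is none. For $r\le\tau$, (\ref{y}) gives $y\le e^{r-\tau}$, and $h=4+O(y)$. For $r>\tau$ it gives $e^{r-\tau}\le y\le Ce^{r-\tau}$, and $h=1+O(y^{-2})$. Also $\ln|A_0|=(\omega-1)\ln(1+y)+O(1)$ on $\Omega_+$. Inserting these into (\ref{tip}) with $R=s$ yields
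\begin{equation}
\ln|A_s(1)|=(4-\omega)\tau+O(1).
\label{Atau}
\end{equation}
To estimate $\tau$, introduce
\begin{equation*}
I_\pm(s)=e^{-4s}+\int_0^se^{-4r}[1\pm m(s-r)]\,dr,
\end{equation*}
which satisfy $I_\pm'=1\pm m-4I_\pm$ and $1/2\le I_++I_-\le2$. Rewrite (\ref{y}) as
\begin{equation*}
\frac{dy^2}{dr}=\Big[2+\frac{8}{|u+1|^2}\Big]y^2+\Big[\frac{4y^2}{|u-1|^2}-\frac{4y^2}{|u+1|^2}\Big](1+m).
\end{equation*}
For $y\le1$ the first bracket lies between $4-y^2$ and $4$, and the second between $1$ and $4$. Since $\int_0^\tau y^2dr\le1/2$, it follows that $y(\tau)^2\asymp\int_0^\tau e^{4(\tau-r)}(1+m)\,dr$. This integral is one part of $e^{4\tau}I_+$. The remainder is at most $3/2$, and it equals $1$ if $\tau=s$. As $y(\tau)\le1$, with equality if $\tau<s$, we obtain $e^{4\tau}I_+\asymp1$. With $\nu=1-\omega/4$, (\ref{Atau}) now gives
\begin{equation}
|A_s(\pm1)|\asymp I_\pm^{-\nu},\qquad \Psi=\nu\ln(I_+/I_-)+O(1),
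\label{size}
\end{equation}
with constants that do not depend on the control.

We shall use two consequences. First, a bound on $|\Psi(s)|$ bounds $I_\pm(s)$ from below, and hence bounds $\tau$ for both tips. So
\begin{equation}
|\Psi(s)|\le C_1\quad\Longrightarrow\quad y_\pm(R)\ge ce^{R}\quad\text{for }R_0\le R\le s,
\label{escape}
\end{equation}
where $c$ and $R_0$ depend only on $C_1$ and $f_0$. Second, (\ref{q}) gives $q=-4(1+m)r+o(r)$ at the tip, so the tip speeds are $|d\gamma_\pm/ds|=e^{\omega s}(1\pm m)|A_s(\pm1)|$. With $J_\pm=e^{4s}I_\pm$, this is $\asymp J_\pm'J_\pm^{-\nu}$. The lengths gained since $s=0$ therefore satisfy
\begin{equation}
1+\ell_\pm\asymp J_\pm^{\omega/4}.
\label{length}
\end{equation}

\subsection{The Memory Equations}

Let $N=F''/F'$, and define
\begin{equation*}
\Phi=YA'/A=Y'+YN,\qquad W=h\Phi+Yh',\qquad \Xi=h-\omega-\zeta\Phi .
\end{equation*}
The commutator of $D$ and $Y\partial_u$ is $hY\partial_u$. Using (\ref{DA}) and $Y\zeta'=-h$, one then finds
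\begin{equation}
D\Phi=W,\qquad D\Xi=mW,\qquad \partial_s\ln A=\Xi-m\Phi .
\label{three}
\end{equation}
By (\ref{far}), both $\Phi$ and $\Xi$ are $O(1/y)$ for large $y$.

Bieberbach's theorem \cite{duren} states that $|a_2|\le2$ for every univalent function $z+a_2z^2+\cdots$ on the unit disk. Applied to $F_s(x+iy\frac{1+z}{1-z})$, after normalization, it gives
\begin{equation}
|yN-i|\le2 .
\label{bieb}
\end{equation}
In particular $|\Phi|\le C(1+y^{-2})$ on $\Omega_\pm$. Now integrate the linear equation $D\Phi=h\Phi+Yh'$ along the backward flow, using $|Yh'|\le C/y$ and $y\ge c\sqrt r$. By dominated convergence, $\Phi_s$ extends continuously to the tips for $s>0$, and $W$ is integrable along $u_\pm$. If $\sup|m|<1$, the same integration over $0\le r\le1$ bounds $\Phi_s$ on $\Omega_\pm$ uniformly in $s\ge1$. The last identity in (\ref{three}) then holds at the tips as well, so $\Psi$ is continuously differentiable, and $\Psi'$ is bounded on $s\ge1$ if $\sup|m|<1$.

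Integrating the first two identities in (\ref{three}) along $u_\pm$ and substituting in the third, we obtain
\begin{equation}
\Psi'(s)=\int_0^R[m(s)-m(s-r)]\,M(s,r)\,dr+O\Big(\frac1{y_+(R)}+\frac1{y_-(R)}\Big)
\label{memory}
\end{equation}
whenever $y_\pm(R)$ are large. The kernel is
\begin{equation*}
M(s,r)=\Re W_{s-r}(u_+(r))-\Re W_{s-r}(u_-(r)).
\end{equation*}

We also need to compare two evolutions, with controls $m$ and $\hat m$ and possibly different initial maps. Along the flow of $m$, (\ref{DA}) gives $D\ln(A/\hat A)=-(m-\hat m)\hat\Phi$. Hence
\begin{equation}
\ln\Big|\frac{A_s(\pm1)}{\hat A_s(\pm1)}\Big|=\ln\Big|\frac{F'_{s-R}}{\hat F'_{s-R}}\Big|(u_\pm(R))-\int_0^R(m-\hat m)(s-r)\,\Re\hat\Phi_{s-r}(u_\pm(r))\,dr .
\label{onetip}
\end{equation}
Subtracting the two cases gives
\begin{equation}
\Psi(s)-\hat\Psi(s)=\int_0^R(m-\hat m)(s-r)\,K(s,r)\,dr+E,
\label{compare}
\end{equation}
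where $K=\Re\hat\Phi_{s-r}(u_+(r))-\Re\hat\Phi_{s-r}(u_-(r))$. The term $E$ has the same bound as the error in (\ref{memory}), and it vanishes if the two maps coincide at time $s-R$.

\subsection{The Sign of the Kernels}

The central step is a pointwise inequality, valid for any univalent map. For $u\in\Omega_+\setminus\{1\}$ put
\begin{equation*}
\xi=x^2-1,\qquad \beta=y^2-\xi>0,\qquad \Delta=|u^2-1|^2=(y^2+\xi)^2+4y^2,\qquad \varrho=\frac{4x(y^4-\xi^2)}{\Delta^2}>0 .
\end{equation*}
We claim that
\begin{equation}
\Re\Phi\ge0\quad\Longrightarrow\quad\Re W\ge11\varrho .
\label{key}
\end{equation}
To see this, let $Z=1/(u^2-1)$ and $U=Z'+ZN$. Since $Y=1+4Z$ and $hY=1+16Z$, we have
\begin{equation*}
\Phi=N+4U,\qquad W=N+16U=\Phi+12U .
\end{equation*}
A direct calculation gives $Z=-(\beta+2ixy)/\Delta$ and $\Re Z'=\varrho+2x/\Delta$. With $n=\Re N$, (\ref{bieb}) implies $y\Im N\ge1-\sqrt{4-y^2n^2}\ge-1+y^2n^2/4$. Therefore
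\begin{equation*}
\Re U\ge\varrho-\frac{\beta}{\Delta}\,n+\frac{xy^2}{2\Delta}\,n^2 .
\end{equation*}
If $n\le0$, then $\Re U\ge\varrho$, and so $\Re W\ge\Re\Phi+12\varrho\ge12\varrho$. If $n>0$, we use instead
\begin{equation*}
\Re W\ge16\varrho-\frac{16\beta-\Delta}{\Delta}\,n+\frac{8xy^2}{\Delta}\,n^2 .
\end{equation*}
This is at least $16\varrho$ unless $\Delta<16\beta$. In that case, minimizing over $n$ lowers it by at most
\begin{equation*}
\frac{(16\beta-\Delta)^2}{32xy^2\Delta}\le\frac{512\,\beta^3}{27\,xy^2\Delta^2}\le\frac{128}{27}\,\varrho<5\varrho .
\end{equation*}
Here we used $\Delta(16\beta-\Delta)^2\le\frac4{27}(16\beta)^3$, together with $x\ge1$, $\beta\le y^2$ and $\beta^2\le y^4-\xi^2$. This proves (\ref{key}).

Since $D\Phi=W$, (\ref{key}) shows that once $\Re\Phi$ is positive on a trajectory in $\Omega_+$, it stays positive forward in time. It remains to check the sign at $s=0$. The map $F_0^{1/\omega}$ has a Laurent expansion at infinity with real coefficients. From it one finds $\Phi_0=(\omega-1)/u+O(u^{-2})$ if $\omega>1$, and $\Phi_0=-[8+2\mu_0(\mathbb R)]u^{-3}+O(u^{-4})$ if $\omega=1$. Now $\Re u^{-1}=x/|u|^2$, and $-\Re u^{-3}\ge x/|u|^4$ for $y\ge x$. In both cases, then, $\Re\Phi_0>0$ on the part of $\Omega_+$ where $x$ exceeds some $x_0$.

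Assume that $\sup|m|<1$. By (\ref{y}), every backward trajectory in $\Omega_+$ has $y\ge3$ after a bounded time. From then on, (\ref{back}) gives $dx/dr\ge5(1-m)/9$, so $x$ exceeds $x_0$ after a further bounded time. We conclude that there is an $s_1$ such that
\begin{equation}
\pm\Re\Phi_s>0\ \text{ on }\Omega_\pm\qquad\text{for all }s\ge s_1 .
\label{positive}
\end{equation}
In particular $M(s,r)\ge11\varrho(u_+(r))$ for $s-r\ge s_1$. Applying (\ref{positive}) to the constant control $k$ and the initial map $S_k$, we also see that $K>0$ in (\ref{compare}) when $\hat F=S_k$ with $|k|<1$.

\section{Long-Time Behavior of Competing Fingers}
\label{sec:4}

We now impose the law (\ref{law}). In Secs.~\ref{sec:4a} and \ref{sec:4b} it is used only for large $s$. The arguments at local maxima and at first crossing times are of a type that is standard for cooperative delay equations \cite{smith}.

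\subsection{The Case of Coexisting Fingers}
\label{sec:4a}

We first record a trapping property. Let $\eta>\eta_c$ and $0<k<k_*$. \emph{There is an $R$ such that, if $m>k$ on a time interval of length $R$, then $m>k$ ever after.} Otherwise, let $s$ be the first later time at which $m(s)=k$. Then $\Psi(s)=L(k)/\sigma$, so (\ref{escape}) applies. Equation (\ref{compare}) with $\hat F=S_k$ gives $L(k)/\sigma\ge\Psi_k-Ce^{-R}$. For large $R$ this contradicts (\ref{push}).

Next we show that $\Psi$ is bounded if $\eta<\eta_s$, that is, if $\sigma\nu<1$. When $I_-$ is small, (\ref{size}) and (\ref{law}) give $1-m\ge cI_-^{\max(\sigma\nu,0)}$, and hence $I_-'=1-m-4I_->0$. So $I_-$ is bounded away from zero. The same holds for $I_+$, and (\ref{size}) bounds $\Psi$.

Now let $\eta$ be arbitrary and suppose that $\Psi$ is bounded, so that $\sup|m|<1$. If $m(s_n-r)\to k$ uniformly for bounded $r$, along some sequence $s_n\to\infty$, then
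\begin{equation}
\sigma\Psi_k=L(k).
\label{fixed}
\end{equation}
Indeed, (\ref{compare}) and (\ref{escape}) give $\Psi(s_n)\to\Psi_k$ on letting first $n$ and then $R$ tend to infinity.

Assume that $m$ does not converge, so that in particular $\sigma\ne0$. Then $m$ has local maxima $s_n\to\infty$ with $m(s_n)\to\overline m=\limsup m$, and $\Psi'(s_n)=0$. In (\ref{memory}), the negative part of $m(s_n)-m(s_n-r)$ tends to zero uniformly on $[0,R]$. The kernel $M$ is positive, and its integral is bounded because $D\Phi=W$ and $\Phi$ is bounded. Therefore
\begin{equation*}
\limsup_{n\to\infty}\int_0^R|m(s_n)-m(s_n-r)|\,M(s_n,r)\,dr\le Ce^{-R}.
\end{equation*}
For $r$ in a compact subinterval of $(0,\infty)$, the point $u_+(r)$ stays in a compact subset of $\Omega_+\setminus\{1\}$. On such an interval $M\ge11\varrho$ is bounded below independently of $n$ and $R$. Letting $R\to\infty$, we find that $m(s_n-r)\to\overline m$ locally in the mean. The convergence is uniform for bounded $r$ because $m'$ is bounded.

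Thus $\overline m$ solves (\ref{fixed}), and likewise so does $\liminf m$. There are then two distinct solutions, which requires $\eta_c<\eta<\eta_s$, and by symmetry we may take $\overline m=k_*$. But then, for every $k\in(0,k_*)$, we have $m>k$ on arbitrarily long intervals. Trapping gives $\liminf m\ge k_*$, a contradiction. Hence $m$ converges whenever $\Psi$ is bounded, and its limit solves (\ref{fixed}).

\subsection{The Case of Complete Screening}
\label{sec:4b}

Suppose next that $\Psi$ is unbounded, so that $\eta\ge\eta_s$. By symmetry we may assume that $I_+(s_n)\to0$ along a sequence $s_n\to\infty$. Since $J_+$ increases, $I_+(s_n-r)\le e^{4r}I_+(s_n)$. By (\ref{size}), $m(s_n-r)\to-1$ uniformly for bounded $r$. The mirror image of the trapping property, applied for every $k<1$, gives $m\to-1$. This completes the proof of (i).

The convergence of the shape follows in all cases. When $y(R)\ge1$ we have $F_s(u)^{1/\omega}=e^{-R}u(R)+O(e^{-R})$. The same formula holds for $S_k$ with the constant control $k$, and for fixed $R$ the two values of $u(R)$ approach each other as $s\to\infty$. So $F_s\to S_k$ locally uniformly in $\mathbb H$. The argument applies also at each tip whose $I_\pm$ is bounded below. For a losing finger, (\ref{length}) gives $e^{-\omega s}\ell\to0$.

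To prove (ii), let $m\to-1$ and put $\epsilon=1+m$. By (\ref{size}),
\begin{equation*}
J_+'/J_+=\epsilon/I_+\asymp I_+^{\sigma\nu-1}.
\end{equation*}
If $\eta>\eta_s$, this tends to zero, so $I_+\le Ce^{-3s}$. Then $J_+'/J_+$ is integrable and $J_+$ is bounded. By (\ref{length}), the losing finger has finite length.

If $\eta=\eta_s$, then $J_+\to\infty$, so both $\tau$ and $s-\tau$ tend to infinity. We now need the constant in (\ref{size}). With $B=(u^2+3)(u+3)$, (\ref{back}) gives
\begin{equation*}
\frac{d}{dr}\big(e^{-4r}\chi^2\big)=-4\epsilon\,e^{-4r}B,\qquad \frac{d}{dr}\ln B=4-h-3\epsilon\,\frac{u+1}{\chi}.
\end{equation*}
Integrate along $u_+$ up to $R=\tau+T$, with $T$ large and fixed. Where $y\le e^{-T}$, we have $B=16+O(e^{-T})$ and, by (\ref{y}), $|\epsilon(u+1)/\chi|\le\epsilon/y\le dy/dr$. The rest of the range lies in $[\tau-T,\tau+T]$, where $\epsilon(s-r)\to0$ uniformly as $s\to\infty$. Recalling that $e^{-4\tau}\asymp I_+$, we obtain
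\begin{align*}
e^{-4R}\chi^2&=-64I_+\,[1+O(e^{-T})+o(1)],\\
\int_0^R(\Re h-4)\,dr&=\ln\frac{16}{|B|}+O(e^{-T})+o(1),
\end{align*}
with $\chi$ and $B$ evaluated at $u_+(R)$. At that point (\ref{far}) gives $|A_{s-R}/B|=\omega|\chi^2|^{-\nu}[1+O(e^{-T})]$. Substituting in (\ref{tip}), and letting first $s$ and then $T$ tend to infinity, we find
\begin{equation*}
|A_s(1)|\sim16\,\omega\,(64I_+)^{-\nu}.
\end{equation*}
For the winner we use (\ref{onetip}) with $\hat F=S_{-1}$, whose $\hat\Phi$ is bounded on $\Omega_-$. This gives $|A_s(-1)|\to8\omega\,16^{-\nu}$. Hence $e^{\Psi}\sim\frac12(4I_+)^\nu$. Since $\epsilon\sim2e^{\sigma\Psi}$ and $\sigma\nu=1$, it follows that $J_+'/J_+\to4\cdot2^{-\eta/2}$. On the other hand $J_-\asymp e^{4s}$, and (\ref{length}) completes the proof of (ii).

\subsection{The Instability of Symmetric Growth}

Finally, let $\eta>\eta_c$, let $\hat m\to0$ be a solution, and take $s_1\ge1$ as in (\ref{positive}) for $\hat m$. Let $m=\tanh[(\sigma\Psi+\theta)/2]$ be the biased solution of (iii). The two solutions agree up to $s_1$. By (\ref{compare}) and the mean value theorem, their difference $z=m-\hat m$ satisfies
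\begin{equation}
z(s)=\kappa(s)\Big[\theta(s)+\sigma\int_0^{s-s_1}K(s,r)\,z(s-r)\,dr\Big],
\label{volterra}
\end{equation}
with $0<\kappa\le1/2$ and with $K$ positive and bounded. The Neumann series of this Volterra equation shows that $z\ge0$, and that $z>0$ once the bias has begun to act. By (i), $m$ tends to $0$ or to $k_*$.

Suppose that $m\to0$. Then $\kappa\to1/2$, and $K(s,r)\to K_0(r)$ locally uniformly in $r>0$, where $K_0$ is the kernel with both evolutions equal to $S_0$. Comparing $S_k$ with $S_0$ in (\ref{compare}), and letting $R\to\infty$ and then $k\to0$, gives
\begin{equation*}
\int_0^\infty K_0\,dr=\frac{d\Psi_k}{dk}\Big|_{k=0}=2(1-\omega\lambda_0)>\frac2\sigma .
\end{equation*}
The limits are justified because the integrand is $O(e^{-r})$. By (\ref{volterra}), there are then $R$ and $C_2>1$ such that $z(s)\ge C_2\min_{[s-R,s]}z$ for all large $s$. So $z$ can never again fall to its positive minimum over a late interval of length $R$. This contradicts $z\to0$, and proves (iii).

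\section{Conclusions}

We have determined the long-time limits of the two-finger Loewner equation with physical growth factors, for every exponent $\eta$ and for arbitrary initial fingers with analytic tips. The pattern always approaches one of the SC maps (\ref{star}) or their one-finger limits, so the fingers cannot oscillate persistently. In the half-plane, (\ref{thresholds}) gives $\eta_c\approx0.4293$ and $\eta_s=2/3$, which establishes the three regimes reported in \cite{gubiec}. In the slit plane it gives $\eta_c\approx1.093$ and $\eta_s=2$, and the survival result of \cite{makarov} is strengthened to convergence. In particular, for ordinary Laplacian growth ($\eta=1$), every fork at the end of a half-line, however unequal at first, becomes symmetric and opens at $2\pi/5$. At $\eta=\eta_s$ the loser grows as the power $2^{-1/3}$ of the winner in the half-plane, and as its square root in the slit plane.

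For $\eta>\eta_c$ we have not given a rule that picks the winner from the initial shape, and the symmetric outcome is shown to be exceptional only in the sense of (iii). The restriction $\omega\ge1$ enters through the sign of $\Re\Phi$ at infinity, so narrower wedges and the channel are not covered. Three or more fingers also remain open, since the competition is then no longer described by a single function $m$.

\section*{References}

\begin{thebibliography}{99}
\bibitem{loewner} L\"owner K 1923 \emph{Math. Ann.} {\bf 89} 103
\bibitem{duren} Duren P L 1983 \emph{Univalent Functions} (New York: Springer)
\bibitem{schramm} Schramm O 2000 \emph{Israel J. Math.} {\bf 118} 221
\bibitem{selander} Selander G 1999 \emph{Two deterministic growth models related to diffusion-limited aggregation} PhD thesis, KTH, Stockholm
\bibitem{makarov} Carleson L and Makarov N 2002 Laplacian path models \emph{J. Anal. Math.} {\bf 87} 103
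\bibitem{hastings} Hastings M B 2001 Growth exponents with 3.99 walkers \emph{Phys. Rev. E} {\bf 64} 046104
\bibitem{gubiec} Gubiec T and Szymczak P 2008 Fingered growth in channel geometry: A Loewner equation approach \emph{Phys. Rev. E} {\bf 77} 041602
\bibitem{duran} Dur\'an M and Vasconcelos G L 2010 Loewner equation for Laplacian growth: A Schwarz-Christoffel-transformation approach, arXiv:1008.1965
\bibitem{duran2} Dur\'an M A and Vasconcelos G L 2010 Interface growth in two dimensions: A Loewner-equation approach, arXiv:1008.1992
\bibitem{higgs} Higgs F 2023 Tip growth in a strongly concentrated aggregation model follows local geodesics, arXiv:2304.04417
\bibitem{devauchelle} Devauchelle O, Szymczak P, Pecelerowicz M, Cohen Y, Seybold H J and Rothman D H 2017 \emph{Phys. Rev. E} {\bf 95} 033113
\bibitem{smith} Smith H L 1995 \emph{Monotone Dynamical Systems} (Providence: American Mathematical Society)
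\end{thebibliography}

\end{document}
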